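\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\begin{center}
{\Large\bf A Short Proof that Envelope Algebras of\\[1mm]
Partial Actions are Groupoid C*-Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
We give a short proof of the theorem of Exel, Giordano and Gon\c{c}alves
which identifies the envelope C*-algebra of a partial action on a locally
compact space with the C*-algebra of an \'etale equivalence relation. We
compare the two norms that define these algebras on matrices of a fixed finite
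size, and remove the resulting constant by taking powers. No countability
assumption is needed. We also show directly that the envelope C*-algebra is AF
for every partial action of a countable group on the Cantor set.
\end{abstract}

\section{Introduction}

Partial actions go back to Exel \cite{Exel} and McClanahan \cite{Mc}. Abadie
\cite{Ab1} proved that a partial action of a group $G$ on a locally compact
space $X$ is always the restriction of a global action, but possibly on a non
Hausdorff quotient $(G\times X)/R$. As a substitute for the algebra of
functions on this quotient he constructed a C*-algebra of kernels $k(B)$, the
envelope C*-algebra. The main result of Exel, Giordano and Gon\c{c}alves in
\cite{EGG} (theorem 4.7 of the arXiv version) says that, for $G$ countable and
discrete, $k(B)$ is isomorphic to the groupoid C*-algebra $C^*(R)$.

The proof in \cite{EGG} identifies $C_c(R)$ with a dense *-subalgebra of
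$k(B)$, and then shows that it is a \emph{core subalgebra} on both sides,
meaning that all of its representations are continuous for both C*-norms. For
$C^*(R)$ this is quoted from Renault's disintegration theory \cite{Renault}
(for an elementary approach see \cite{Sims}). For $k(B)$ it takes a general
criterion involving orthogonal projections, the construction of such
projections in the multiplier algebra of $k(B)$, and the identification of the
corresponding corners. Core subalgebras are used again in \cite{BG} for partial
crossed products. A second route to the theorem goes through duality: $k(B)$ is
the crossed product of $C_0(X)\rtimes G$ by the dual coaction
\cite{Ab1,ABF}, the algebra $C_0(X)\rtimes G$ is that of a transformation
groupoid \cite{Ab2}, and $R$ is a skew product of this groupoid, to which
theorem 4.3 of \cite{KQR} applies (see \cite{Hossain} for a recent version for
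Fell bundles).

In this paper we show that neither automatic continuity on $C_c(R)$ nor duality
is needed. The algebra $C^*(R)$ is defined by the $I$-norm, and $k(B)$ by a
Hilbert--Schmidt norm. On matrices of size $n$, both norms lie between the
supremum norm and $n$ times the supremum norm. This alone forces them to have
the same contractive representations.

The algebraic identification $\psi$ used below, and the idea of exhausting by
finite matrices, come from \cite{EGG}. Removing a constant by taking powers is
the classical spectral radius argument; for its use in comparing completions of
a *-algebra, following Hulanicki and Barnes, see section 2.2 of \cite{SW}. Our
contribution is to apply it directly to the two defining norms, so that nothing
has to be known beforehand about either C*-algebra.

Section 2 fixes the notation. In section 3 we recall the two C*-algebras and
prove that they are isomorphic; the whole argument is proposition \ref{powers}
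together with the proof of theorem \ref{main}. We then derive some
consequences.

\section{Partial Actions and their Fell Bundles}

Throughout, $G$ is a discrete group with unit $e$ and $X$ is a locally compact
Hausdorff space. A scalar function defined on a subset of $X$ is always
extended by zero to $X$.

\begin{definition}
A partial action of $G$ on $X$ consists of open sets $X_t\subseteq X$ and
homeomorphisms $h_t:X_{t^{-1}}\to X_t$, for $t\in G$, such that
\begin{enumerate}
\item $X_e=X$ and $h_e=\mathrm{id}$;
\item $h_t(X_{t^{-1}}\cap X_s)=X_t\cap X_{ts}$;
\item $h_t\circ h_s=h_{ts}$ on $X_{s^{-1}}\cap X_{s^{-1}t^{-1}}$.
\end{enumerate}
\end{definition}

We fix such a partial action. The axioms give $h_{t^{-1}}=h_t^{-1}$ and, for
$x\in X_t$,
\begin{equation}\label{domains}
h_{t^{-1}}(x)\in X_s\iff x\in X_{ts}.
\end{equation}

\begin{definition}
The Fell bundle $B$ of the partial action has fibers $B_t=C_0(X_t)\delta_t$,
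with norm $\|a\delta_t\|=\|a\|_\infty$ and operations
\begin{equation}\label{bundle}
(a\delta_t)(b\delta_s)=a\,(b\circ h_{t^{-1}})\,\delta_{ts},
\qquad
(a\delta_t)^*=\overline{a\circ h_t}\;\delta_{t^{-1}}.
\end{equation}
\end{definition}

\begin{definition}
We denote by $R$ the equivalence relation on $G\times X$ given by
\[
(r,x)\sim(s,y)\iff x\in X_{r^{-1}s}\ \text{ and }\ y=h_{s^{-1}r}(x),
\]
with the topology inherited from $G\times X\times G\times X$.
\end{definition}

Notice that $R$ is the disjoint union of the clopen subsets
\[
R_{r,s}=\{(r,x,s,h_{s^{-1}r}(x)):x\in X_{r^{-1}s}\},\qquad r,s\in G.
\]
Each $R_{r,s}$ is the graph of a homeomorphism between open subsets of
$G\times X$, and the coordinate $x$ maps it homeomorphically onto
$X_{r^{-1}s}$. Hence $R$ is a locally compact Hausdorff \'etale groupoid, whose
diagonal is $\bigcup_r R_{r,r}$.

\section{The envelope C*-algebra as the C*-algebra of $R$}

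We begin with a general observation. By a \emph{*-norm} on a *-algebra $A$ we
mean a submultiplicative norm for which the involution is isometric. By a
\emph{representation} we mean a *-homomorphism from $A$ into the bounded
operators on a Hilbert space.

\begin{definition}
Given a *-norm $N$ on $A$, we write $C^*(A,N)$ for the Hausdorff completion of
$A$ in the seminorm $a\mapsto\sup_\pi\|\pi(a)\|$, where $\pi$ runs over the
$N$-contractive representations of $A$.
\end{definition}

This seminorm is dominated by $N$, and contractive representations of a dense
*-subalgebra extend by continuity. Thus $C^*(A,N)$ does not change when $A$ is
replaced by an $N$-dense *-subalgebra. It is the usual enveloping C*-algebra of
the completion of $(A,N)$, because representations of Banach *-algebras are
contractive \cite[1.3.7]{Dixmier}.

\begin{prop}\label{powers}
Let $N$ be a *-norm on a *-algebra $A$ which is a union of *-subalgebras $A_i$.
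A representation of $A$ which is $N$-bounded on each $A_i$ is $N$-contractive.
Consequently, if a *-norm $N'$ on $A$ is equivalent to $N$ on each $A_i$, then
$C^*(A,N)=C^*(A,N')$.
\end{prop}

\begin{proof}
Let $a\in A_i$ and suppose that $\|\pi(\cdot)\|\le cN(\cdot)$ on $A_i$. For
$n=1,2,4,8,\dots$ the C*-identity gives
\[
\|\pi(a)\|^{2n}=\|\pi((a^*a)^n)\|\le c\,N((a^*a)^n)\le c\,N(a)^{2n}.
\]
Taking $2n$-th roots and letting $n\to\infty$, we get $\|\pi(a)\|\le N(a)$.
Applying this to both $N$ and $N'$, we see that they have the same contractive
representations.
\end{proof}

Let us now recall the two algebras to be compared. Writing $p,q,z$ for points
of $G\times X$, the space $C_c(R)$ is a *-algebra under
\[
(f*g)(p,q)=\sum_{z\sim p}f(p,z)g(z,q),\qquad f^*(p,q)=\overline{f(q,p)},
\]
and it carries the *-norm
\[
\|f\|_I=\max\Big\{\sup_p\sum_{q\sim p}|f(p,q)|,\
                  \sup_q\sum_{p\sim q}|f(p,q)|\Big\}.
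\]
The full groupoid C*-algebra, as defined in section II.1 of \cite{Renault}, is
\[
C^*(R)=C^*\big(C_c(R),\|\cdot\|_I\big).
\]
(Another common convention is treated in remark \ref{allreps}.)

Next, $k_c(B)$ is the space of finitely supported functions $k$ on $G\times G$
with $k(r,s)\in B_{rs^{-1}}$. Its operations and its *-norm are
\begin{gather*}
(k*l)(r,s)=\sum_{t\in G}k(r,t)\,l(t,s),\qquad k^*(r,s)=k(s,r)^*,\\
\|k\|_2=\Big(\sum_{r,s\in G}\|k(r,s)\|^2\Big)^{1/2}.
\end{gather*}
The envelope C*-algebra, as defined in \cite{Ab1} and \cite{EGG}, is
\[
k(B)=C^*\big(k_c(B),\|\cdot\|_2\big),
\]
and the envelope action on it is given by $\beta_t(k)(r,s)=k(rt,st)$.

\begin{theorem}\label{main}
For every partial action of a discrete group $G$ on a locally compact Hausdorff
space $X$, the C*-algebras $C^*(R)$ and $k(B)$ are isomorphic.
\end{theorem}

\begin{proof}
For $f\in C_c(R)$ and $x\in X_{r^{-1}s}$ put
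$f_{r,s}(x)=f(r,x,s,h_{s^{-1}r}(x))$. Since the $R_{r,s}$ form a clopen
partition of $R$, giving $f$ amounts to giving functions
$f_{r,s}\in C_c(X_{r^{-1}s})$, all but finitely many of them zero. As
$C_c(X_t)$ is dense in $C_0(X_t)$, the formula
\[
\psi(f)(r^{-1},s^{-1})=f_{r,s}\,\delta_{r^{-1}s}
\]
defines a linear injection $\psi:C_c(R)\to k_c(B)$ with $\|\cdot\|_2$-dense
range.

The class of $(r,x)$ consists of the points $(t,h_{t^{-1}r}(x))$, one for each
$t$ such that $x\in X_{r^{-1}t}$. Therefore
\[
(f*g)_{r,s}=\sum_{t\in G}f_{r,t}\,(g_{t,s}\circ h_{t^{-1}r}),
\qquad
(f^*)_{r,s}=\overline{f_{s,r}\circ h_{s^{-1}r}}
\]
on $X_{r^{-1}s}$, and outside this set all terms vanish, by \eqref{domains}.
In view of \eqref{bundle}, these identities say that
$\psi(f*g)=\psi(f)*\psi(g)$ and $\psi(f^*)=\psi(f)^*$. Hence
$N(f)=\|\psi(f)\|_2$ is a *-norm on $C_c(R)$, and $\psi$ induces an isomorphism
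$C^*(C_c(R),N)\cong k(B)$.

For finite $F\subseteq G$, let $A_F$ consist of those $f$ for which $f_{r,s}=0$
unless $r,s\in F$. The $A_F$ are *-subalgebras whose union is $C_c(R)$. If
$f\in A_F$, each sum in the definition of $\|f\|_I$ has at most $|F|$ nonzero
terms, and the sum $N(f)^2=\sum_{r,s}\|f_{r,s}\|_\infty^2$ has at most $|F|^2$.
So
\[
\|f\|_\infty\le\|f\|_I\le|F|\,\|f\|_\infty
\qquad\text{and}\qquad
\|f\|_\infty\le N(f)\le|F|\,\|f\|_\infty .
\]
By proposition \ref{powers}, $C^*(R)=C^*(C_c(R),N)\cong k(B)$.
\end{proof}

\begin{remark}
In general neither of the two norms is bounded by a multiple of the other on
the whole of $C_c(R)$. For an infinite group acting globally on a point,
$C_c(R)$ consists of the finitely supported scalar matrices. A diagonal of $n$
ones has $\|f\|_I=1$ and $N(f)=\sqrt n$, while a row of $n$ ones has
$\|f\|_I=n$ and $N(f)=\sqrt n$.
\end{remark}

\begin{remark}\label{allreps}
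Some authors define $C^*(R)$ using all representations of $C_c(R)$. This gives
the same algebra, as one sees from the following standard estimate (compare
\cite{EGG,Sims}). Let $\pi$ be any representation. The functions supported in a
fixed compact subset of the diagonal form a C*-algebra under
$\|\cdot\|_\infty$, so $\pi$ is contractive on them. If $g$ is supported in one
$R_{r,s}$, then $g*g^*$ is such a function, and hence
$\|\pi(g)\|^2\le\|g*g^*\|_\infty=\|g\|_\infty^2$. Thus
$\|\pi(f)\|\le|F|^2\|f\|_I$ on $A_F$, and $\pi$ is $\|\cdot\|_I$-contractive by
proposition \ref{powers}.
\end{remark}

The isomorphism respects the actions, as in corollary 4.8 of the arXiv version
of \cite{EGG}. We translate on the left, since right translations need not
preserve $R$ when $G$ is not abelian.

\begin{corollary}
Let $\gamma$ be the action of $G$ on $C^*(R)$ determined by
$\gamma_t(f)(r,x,s,y)=f(t^{-1}r,x,t^{-1}s,y)$. The isomorphism of theorem
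\ref{main} carries $\gamma$ to $\beta$. In particular
$C^*(R)\rtimes_\gamma G\cong k(B)\rtimes_\beta G$.
\end{corollary}

\begin{proof}
For $f\in C_c(R)$, both $\psi(\gamma_t(f))$ and $\beta_t(\psi(f))$ take the
value $f_{t^{-1}r,t^{-1}s}\,\delta_{r^{-1}s}$ at $(r^{-1},s^{-1})$.
\end{proof}

\begin{corollary}
$C^*(R)=C^*_r(R)$.
\end{corollary}

\begin{proof}
The reduced norm $\|f\|_{\mathrm{red}}$ is the supremum, over the equivalence
classes $C$, of the operator norms of the matrices $(f(p,q))_{p,q\in C}$. For
$f\in A_F$ these have at most $|F|$ nonzero rows and columns, so
$\|f\|_\infty\le\|f\|_{\mathrm{red}}\le|F|\,\|f\|_\infty$. Proposition
\ref{powers} gives $C^*(R)=C^*(C_c(R),\|\cdot\|_{\mathrm{red}})$, which is
$C^*_r(R)$ because $\|\cdot\|_{\mathrm{red}}$ is already a C*-norm.
\end{proof}

We close with the application made in \cite{EGG}, where $k(B)$ is shown to be
AF for partial actions of $\mathbb Z$ generated by a homeomorphism defined on a
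proper open subset of the Cantor set. The more general statement below could
also be deduced from the results of \cite{Ab1} and the permanence properties of
AF-algebras, but the subalgebras $A_F$ give a direct proof.

\begin{prop}
If $G$ is countable and $X$ is second countable and totally disconnected, then
$k(B)$ is an AF-algebra.
\end{prop}

\begin{proof}
We work in $C^*(R)$ and write convolution as juxtaposition. Call $v$
\emph{elementary} if it is the characteristic function of a compact open
subset, possibly empty, of some $R_{r,s}$. Products and adjoints of elementary
functions are elementary, and $vv^*v=v$. Those supported in the diagonal, such
as $vv^*$ and $v^*v$, are commuting projections.

There are countably many elementary functions. Their span is dense, since any
$f\in A_F$ can be approximated by it uniformly within $A_F$, and hence in
$\|\cdot\|_I$. It is therefore enough to prove that a finite set $S=S^*$ of
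elementary functions generates a finite semigroup, for the span of this
semigroup is then a finite dimensional *-algebra.

Choose $F$ with $S\subseteq A_F$ and $m=|F|\ge1$, and let $W$ be the finite set
of products of between $1$ and $m$ elements of $S$. Consider a nonzero product
$w=v_1\cdots v_n$ of elements of $S$, with $n>m$. There are
$r_0,\dots,r_n\in F$ such that each $v_i$ is supported in $R_{r_{i-1},r_i}$,
and $r_i=r_j$ for some $0\le i<j\le m$. Write $w=acb$, where
\[
a=v_1\cdots v_i,\qquad c=v_{i+1}\cdots v_j,\qquad b=v_{j+1}\cdots v_n,
\]
the factor $a$ being omitted if $i=0$. Since $c$ is supported in the diagonal,
it is a projection commuting with $a^*a$, so
\[
w=aa^*acb=aca^*ab=(ac)(ac)^*\,ab .
\]
Here $ac\in W$, and $ab$ is a shorter nonzero product. By induction, every
nonzero product of elements of $S$ has the form $(u_1u_1^*)\cdots(u_lu_l^*)\,u$
with $l\ge0$ and $u_1,\dots,u_l,u\in W$. As the $u_iu_i^*$ belong to a finite
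set of commuting projections, there are only finitely many such elements.
\end{proof}

\end{document}
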